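\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\DD}{\widehat{\mathcal D}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\numberwithin{equation}{section}

\begin{document}
\title[Szeg\H{o} projections]{Szeg\H{o} projections of tube and Reinhardt
domains in $\C^2$ beyond finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Szeg\H{o} projection, tube domain, Reinhardt domain, infinite type,
doubling measure, square function}
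\subjclass[2020]{Primary: 32A25. Secondary: 32A35, 42B15, 42B25.}

\begin{abstract}
Let $G\subset\R^2$ be a convex domain containing no line, and let $\mu$ be a
measure on $\partial G$. We show that the Szeg\H{o} projection of the tube
$G+i\R^2$ induced by $\mu$ is bounded on $L^p$, $1<p<\infty$, $p\ne2$,
precisely when $\mu$ is doubling on the caps that half-planes cut from
$\partial G$. In particular, the usual Szeg\H{o} projection of
$$\{z\in\C^2:\re z_2>b(\re z_1)\}$$
is bounded on $L^p$ for every convex function $b$, with a bound depending only
on $p$. Neither smoothness nor finite type is required. We also determine when
the projection is bounded for a nonconvex polynomial $b$, and for a bounded
complete pseudoconvex Reinhardt domain in $\C^2$ with Lipschitz boundary. It is
bounded on all bounded convex Reinhardt domains in $\C^2$.
\end{abstract}
\maketitle

\section{Introduction and main results}

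Let $\mu\neq0$ be a positive Radon measure on $\R^2$. We write
$$
h(\xi)=\sup_{y\in\supp\mu}\xi\cdot y,\qquad
L(\xi)=\int e^{\xi\cdot y}\,d\mu(y),
$$
and we denote by $\Gamma$ the interior of the convex cone $\{h<\infty\}$. The
measure is called \emph{admissible} if $\Gamma\ne\emptyset$ and $L$ is finite
on $\Gamma$. Points of $\C^2$ are written $z=y+ix$, and $L^p_\mu$ stands for
the Lebesgue space of the measure $d\mu(y)\,dx$. The Hardy space $H^2_\mu$ is
the closure in $L^2_\mu$ of the entire functions
$\int\varphi(\xi)e^{\xi\cdot z}\,d\xi$, $\varphi\in C_c^\infty(\Gamma)$. By
Plancherel's theorem in $x$, the orthogonal projection $S_\mu$ onto $H^2_\mu$
is given by
\begin{equation}\label{eq:S}
\begin{split}
\widehat{S_\mu f}(\cdot,\xi)&=\chi_\Gamma(\xi)\,\Pi_\xi\widehat f(\cdot,\xi),\\
\Pi_\xi u(y)&=\frac{e^{\xi\cdot y}}{L(2\xi)}\int u(y')e^{\xi\cdot y'}\,d\mu(y').
\end{split}
\end{equation}
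We say that $S_\mu$ is bounded on $L^p_\mu$ if it satisfies an $L^p_\mu$
estimate on $L^2_\mu\cap L^p_\mu$. By self-adjointness, this is the same
property for $p$ and for $p'=p/(p-1)$.

When $\mu$ lives on the boundary of a domain $G$, the operator $S_\mu$ is the
\emph{Szeg\H{o} projection} of the tube $G+i\R^2$ induced by $\mu$. There are
two customary choices. Arc length on $\partial G$ corresponds to surface
measure. For the model domain
$$
U_b=\{z\in\C^2:\re z_2>b(\re z_1)\}
$$
one takes the image $\mu_b$ of Lebesgue measure under $s\mapsto(s,b(s))$, and
\eqref{eq:S} is then the classical formula for the Szeg\H{o} projection of
$U_b$, see \cite{Na,HNW}.

Nagel \cite{Na} showed that for convex $b$ of finite type this projection is a
singular integral on a space of homogeneous type. Estimates in $L^p$ are known
for pseudoconvex domains of finite type in $\C^2$ \cite{Ch,NRSW}, for convex
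domains of finite type in $\C^n$ \cite{MS}, and for strongly pseudoconvex
domains of class $C^2$ \cite{LS}. In all these cases the singularities lie on
the diagonal. This ceases to be true when finite type or convexity is dropped.
Halfpap, Nagel and Wainger \cite{HNW} found singularities off the diagonal for
convex $b$ with a sufficiently flat point. Carracino \cite{Ca} found them for a
particular nonconvex $b$, and Gilliam and Halfpap \cite{GH1,GH2} studied them
for nonconvex polynomials. As far as we know, the $L^p$ boundedness of the
projection has remained open for both classes. In the negative direction,
Munasinghe and Zeytuncu \cite{MZ} gave nonsmooth pseudoconvex Reinhardt
domains in $\C^2$ whose Szeg\H{o} projection is bounded only for $p=2$.

Our purpose is to settle the problem for these classes of domains. For
$\xi\in\Gamma$ and $t>0$ we put
$$
d_\xi(y)=h(\xi)-\xi\cdot y,\qquad C(\xi,t)=\{y\in\supp\mu:d_\xi(y)<t\}.
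$$
The sets $C(\xi,t)=C(\xi/t,1)$ are the \emph{caps} of $\mu$. They are bounded
and have positive measure. The relevant quantity is the doubling constant
$$
A(\mu)=\sup_{\xi\in\Gamma}\frac{\mu(C(\xi,2))}{\mu(C(\xi,1))}.
$$
Our main result reads as follows.

\begin{theorem}\label{th:main}
Let $G\subset\R^2$ be a convex domain containing no line, and let $\mu$ be an
admissible measure with support $\partial G$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $S_\mu$ is bounded on $L^p_\mu$ for some
$p\in(1,\infty)\setminus\{2\}$;
\item[\rm(ii)] $S_\mu$ is bounded on $L^p_\mu$ for all $p\in(1,\infty)$;
\item[\rm(iii)] $A(\mu)<\infty$.
\end{enumerate}
Moreover, $\|S_\mu\|_{L^p_\mu\to L^p_\mu}\le C(p,A(\mu))$.
\end{theorem}

Both customary measures always satisfy (iii).

\begin{corollary}\label{co:tube}
Let $1<p<\infty$. The Szeg\H{o} projection is bounded on $L^p$, with a bound
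depending only on $p$,
\begin{enumerate}
\item[\rm(a)] on $U_b$, for every convex function $b:\R\to\R$ that is not affine;
\item[\rm(b)] on $G+i\R^2$ with surface measure, for every convex domain
$G\subset\R^2$ containing no line.
\end{enumerate}
\end{corollary}

Part (a) covers the domains of \cite{HNW}, and it allows corners and flat
pieces as well.

Condition (iii) is a planar version of the class $\DD$ of radial weights $v$ on
the unit disc, defined by $\int_r^1v\le C\int_{(1+r)/2}^1v$. That class
describes the $L^p$ bounded radial Bergman projections, by results of Pel\'aez
and R\"atty\"a \cite{PR} and of Li and Wang \cite{LW}. It also appears in our
result on bounded domains. Let $D\subset\C^2$ be a bounded complete Reinhardt
domain with Lipschitz boundary, and let $\sigma$ be a rotation invariant
measure on $\partial D$ comparable to surface measure. The Szeg\H{o} projection
$S_D$ is the orthogonal projection of $L^2(\sigma)$ onto the closure of the
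holomorphic polynomials. After dilating the coordinates we may, and always do,
assume that $\sup_D|z_1|=\sup_D|z_2|=1$.

\begin{theorem}\label{th:rein}
Let $D$ and $\sigma$ be as above, with $D$ pseudoconvex, and put
$\widehat\sigma_j(r)=\sigma(\{z\in\partial D:|z_j|>r\})$. The following are
equivalent:
\begin{enumerate}
\item[\rm(i)] $S_D$ is bounded on $L^p(\sigma)$ for some
$p\in(1,\infty)\setminus\{2\}$;
\item[\rm(ii)] $S_D$ is bounded on $L^p(\sigma)$ for all $p\in(1,\infty)$;
\item[\rm(iii)] $\widehat\sigma_j(r)\le C\,\widehat\sigma_j\left(\frac{1+r}2\right)$
for $0<r<1$ and $j=1,2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{co:rein}
The Szeg\H{o} projection of every bounded convex Reinhardt domain in $\C^2$ is
bounded on $L^p$, $1<p<\infty$. Convexity cannot be weakened to completeness
and pseudoconvexity, even if the boundary is $C^\infty$.
\end{corollary}

For the nonconvex polynomial models the answer depends on the lines that
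support the graph at more than one point.

\begin{theorem}\label{th:poly}
Let $b$ be a real polynomial of even degree at least two, with positive leading
coefficient. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] the Szeg\H{o} projection of $U_b$ is bounded on $L^p$ for some
$p\in(1,\infty)\setminus\{2\}$;
\item[\rm(ii)] it is bounded on $L^p$ for all $p\in(1,\infty)$;
\item[\rm(iii)] whenever $\ell\le b$ is affine and $b-\ell$ has real zeros,
both the smallest and the largest of them have maximal multiplicity among the
real zeros.
\end{enumerate}
\end{theorem}

So the projection is bounded for all the quartics of \cite{GH1}, despite the
singularities off the diagonal. For $b(s)=s^4(s-1)^2$ it is bounded only when
$p=2$.

Our approach comes from the work of Pel\'aez and Seco \cite{PS} on generalized
Hilbert operators. They cut the Maclaurin series into dyadic blocks, on which
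the moments of a weight in $\DD$ are essentially constant. On each block the
operator then reduces to one average in the radial variable, and a single
positive sublinear operator controls all these averages, as a maximal function
would. We carry out this scheme with two frequency variables. The blocks are now
polar to the caps, the moments are the values of $L$, and the sublinear operator
is
$$
M_\mu u(y)=\sup\left\{\frac1{\mu(C)}\int_C|u|\,d\mu:\ C\text{ is a cap and }
y\in C\right\}.
$$
All our positive results will be deduced from the next theorem.

\begin{theorem}\label{th:max}
Let $\mu$ be admissible, with $A(\mu)<\infty$. If $M_\mu$ is bounded on
$L^q(\mu)$ for all $1<q<\infty$, then $S_\mu$ is bounded on $L^p_\mu$ for all
$1<p<\infty$. The bound depends only on $p$, $A(\mu)$ and the norms of $M_\mu$.
\end{theorem}

In \cite{PS} the blocks are put together by orthogonality. Here they point in
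arbitrary directions and $p\neq2$, so a substitute is needed. It is provided by
Proposition~\ref{pr:LP}, a two-parameter square function estimate for the
blocks whose caps contain a given point. It holds uniformly over the convex
set and the point. One-parameter Littlewood--Paley inequalities attached to a
flat convex curve were used earlier in \cite{CCVWW}. Our arguments rely on the
symmetry of the domains, and we make no claim about general convex domains.

In what follows $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means
$a\lesssim b\lesssim a$. In Section~\ref{sec:max} the constants depend at most
on the quantities listed in Theorem~\ref{th:max}. In Section~\ref{sec:app} they
may also depend on the domain. The Fourier multiplier operator on $\R^2$ with
symbol $m$ is written $m(D)$.

\section{The maximal function over caps}\label{sec:max}

\subsection{Some results on caps and blocks}\label{sub:blocks}

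Up to a null set, $\Gamma$ is the union of its intersections with the four open
quadrants. It suffices to treat the part of $S_\mu$ with frequencies in one of
these sectors. The problem is invariant under linear changes of variables, so we
may assume that the sector is
$$\Sigma=\{\xi:|\xi_1|<\xi_2\}\subset\Gamma .$$
Let $\beta(s)=\sup_{|a|<1}\left(as-h(a,1)\right)$, $\gamma(s)=(s,-\beta(s))$, and
$$
\Omega=\{y:d_\xi(y)\ge0\text{ for all }\xi\in\Sigma\}=\{y:y_2\le-\beta(y_1)\}.
$$
This closed convex set contains $\supp\mu$, and $\beta$ is a finite convex
$1$-Lipschitz function. The support function of $\Omega$ equals $h$ on
$\Sigma$. It is infinite outside $\overline\Sigma$, because $\Omega$ is stable
under translation by $(\pm1,-1)$.

For $\xi\in\Sigma$ the set $\{y\in\Omega:d_\xi(y)\le1\}$ is compact and has
interior points. We fix $y_\xi\in\Omega$ with $d_\xi(y_\xi)=0$, we write
$\rho_\xi=1+d_\xi$, and we define the norm
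$$
\|\zeta\|_\xi=\sup\{\zeta\cdot(y-y'):\ y,y'\in\Omega,\ d_\xi(y)\le1,\
d_\xi(y')\le1\}.
$$

\begin{lemma}\label{le:caps}
Let $\xi\in\Sigma$ and $\zeta\in\R^2$.
\begin{enumerate}
\item[\rm(i)] $\|\xi\|_\xi\le1$ and $|\zeta_2|\le\xi_2\|\zeta\|_\xi$.
\item[\rm(ii)] $|\zeta\cdot(y-y_\xi)|\le\|\zeta\|_\xi\,\rho_\xi(y)$ for all
$y\in\Omega$.
\item[\rm(iii)] If $\|\zeta\|_\xi\le\frac14$, then $\xi+\zeta\in\Sigma$ and
$\frac16\|\cdot\|_\xi\le\|\cdot\|_{\xi+\zeta}\le6\|\cdot\|_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality in (i) is clear. For the second one use the points $y_\xi$
and $y_\xi-(0,1/\xi_2)$. For (ii), note that $y_\xi+(y-y_\xi)/\rho_\xi(y)$ is a
point of $\Omega$ at which $d_\xi\le1$.

If $\|\zeta\|_\xi<1$, then (ii) gives
$$
(\xi+\zeta)\cdot(y-y_\xi)\le1-(1-\|\zeta\|_\xi)\rho_\xi(y)\le\|\zeta\|_\xi,
\quad y\in\Omega.
$$
So the open unit ball of $\|\cdot\|_\xi$ centred at $\xi$ lies in
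$\overline\Sigma$, and therefore in $\Sigma$. If $\|\zeta\|_\xi\le\frac14$, the
number $c=h(\xi+\zeta)-(\xi+\zeta)\cdot y_\xi$ belongs to $[0,\frac14]$. Since
$\rho_{\xi+\zeta}(y)=\rho_\xi(y)+c-\zeta\cdot(y-y_\xi)$, we get
$\frac34\rho_\xi\le\rho_{\xi+\zeta}\le\frac32\rho_\xi$ on $\Omega$. Thus each of
these two functions is at most $3$ where the other is at most $2$. The
comparison of the norms now follows from (ii).
\end{proof}

Part (iii) says that the norms vary slowly, and we decompose $\Sigma$ by the
usual procedure \cite[Section~1.4]{Ho}. Choose a maximal family
$\{\xi^j\}\subset\Sigma$ such that the balls
\begin{equation}\label{eq:small}
\{\xi:\|\xi-\xi^j\|_{\xi^j}<1/400\}
\end{equation}
are pairwise disjoint. We write $\|\cdot\|_j$, $d_j$, $\rho_j$, $y^j$ for the
objects attached to $\xi^j$. The \emph{blocks} are the sets
$$B_j=\{\xi:\|\xi-\xi^j\|_j\le1/8\}\subset\Sigma.$$
A smooth function $m$ is \emph{adapted to $B_j$ with constant $c$} if it is
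supported in $B_j$, and if $m$ and its derivatives of order at most three, along
vectors with $\|\zeta\|_j\le1$, are bounded by $c$.

\begin{lemma}\label{le:part}
There are functions $\psi_j\ge0$, adapted to $B_j$ with an absolute constant,
such that $\sum_j\psi_j^2=1$ on $\Sigma$.
\end{lemma}

\begin{proof}
Let $\xi\in\Sigma$. By maximality, the $\|\cdot\|_\xi$-ball of radius $1/400$
about $\xi$ meets one of the balls \eqref{eq:small}. Two applications of
Lemma~\ref{le:caps}(iii) give $\|\xi-\xi^j\|_j\le37/400<1/10$ for that $j$. On
the other hand, $\|\cdot\|_j\asymp\|\cdot\|_\xi$ whenever
$\|\xi-\xi^j\|_j\le1/4$. Comparing the areas of the disjoint balls
\eqref{eq:small}, we see that this happens for a bounded number of $j$.

Take $\varphi_j\ge0$ adapted to $B_j$ with an absolute constant, and equal to
$1$ where $\|\xi-\xi^j\|_j\le1/10$. Such a function is obtained by
mollification, in coordinates in which $\|\cdot\|_j$ is comparable to the
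Euclidean norm. Then $\psi_j=\varphi_j(\sum_i\varphi_i^2)^{-1/2}$ has the
required properties.
\end{proof}

\subsection{Littlewood--Paley type inequalities}

We shall use the inequalities of Doob and Burkholder in the following form, see
\cite[Chapters~3 and~4]{HNVW}.

\begin{lettertheorem}\label{th:DB}
Let $E_1,\dots,E_N$ be the conditional expectations with respect to a monotone
sequence of $\sigma$-finite sub-$\sigma$-algebras of a measure space. For
$1<p<\infty$ and all signs $\e_n$,
$$
\Big\|\max_n|E_nu|\Big\|_p+\Big\|\sum_{n<N}\e_n(E_n-E_{n+1})u\Big\|_p\le
C(p)\|u\|_p.
$$
\end{lettertheorem}

The next lemma is an instance of Rota's dilation argument \cite{Ro}, see also
\cite{St}.

\begin{lemma}\label{le:gauss}
Let $(Q_n)_{n\in\Z}$ be a monotone sequence of nonnegative quadratic forms on
$\R^2$, and let $T_n=e^{-Q_n(D)}$. For $1<p<\infty$ and every finitely
supported sequence $\e_n\in\{0,\pm1\}$,
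$$
\Big\|\sup_nT_n|u|\Big\|_p+\Big\|\sum_n\e_n(T_n-T_{n+1})u\Big\|_p\le C(p)\|u\|_p .
$$
\end{lemma}

\begin{proof}
It is enough to consider finitely many forms $Q_1\le\dots\le Q_N$ and
$\e_n=\pm1$. Put $Q_0=0$. Let $Z_1,\dots,Z_N$ be independent centred Gaussian
vectors, possibly degenerate, with characteristic functions
$e^{-(Q_n-Q_{n-1})/2}$. On the product of $(\R^2,dx)$ with their probability
space, set $X_n=x+Z_1+\dots+Z_n$. Let $E_n$ be the conditional expectation with
respect to $(X_n,Z_{n+1},\dots,Z_N)$. These $\sigma$-algebras decrease with $n$.

The map $(x,Z)\mapsto(X_n,Z)$ preserves the measure, so
$E_n[u(x)]=(e^{-Q_n(D)/2}u)(X_n)$. Averaging this over $Z$, with $x$ fixed,
gives $T_nu(x)$. The averaging is a positive contraction in $L^p$, and the lemma
follows from Theorem~\ref{th:DB}.
\end{proof}

We also need a standard duality argument, see for instance \cite{DR}.

\begin{lemma}\label{le:vector}
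Let $T_j$ be positivity preserving self-adjoint operators with $T_j1\le1$.
Assume that $u\mapsto\sup_jT_j|u|$ is bounded on $L^q$ for all $1<q<\infty$.
Then
$$
\Big\|\Big(\sum_j|T_ju_j|^2\Big)^{1/2}\Big\|_p\lesssim
\Big\|\Big(\sum_j|u_j|^2\Big)^{1/2}\Big\|_p,\quad 1<p<\infty.
$$
\end{lemma}

\begin{proof}
Since $|T_ju|^2\le T_j|u|^2$, for $w\ge0$ we have
$\int\sum_j|T_ju_j|^2w\le\int\sum_j|u_j|^2\sup_iT_iw$. Taking $w$ in the unit
ball of $L^{(p/2)'}$ gives the result for $p\ge2$. The case $p<2$ follows by
duality.
\end{proof}

We come to the main estimate.

\begin{proposition}\label{pr:LP}
Let $y\in\Omega$, $R\ge1$ and $1<p<\infty$. Let $J$ be a finite set of indices
such that $\rho_j(y)\le R$ for $j\in J$, and let $m_j$ be adapted to $B_j$ with
constant $1$. Then
$$
\Big\|\Big(\sum_{j\in J}|m_j(D)u|^2\Big)^{1/2}\Big\|_{L^p(\R^2)}\le
C(p)R^7\|u\|_{L^p(\R^2)}.
$$
\end{proposition}

\begin{proof}
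We divide the proof into four steps.

\emph{Step 1: two indices for each block.} The function
$r_j(s)=\rho_j(\gamma(y_1+s))$ is convex and tends to $\infty$ as
$|s|\to\infty$. Also $1\le r_j(0)\le\rho_j(y)\le R$. Hence
$I_j=\{s:r_j(s)\le20R\}$ is a compact interval with $0$ in its interior. We
split $J$ according to the side on which $I_j$ is longer. By symmetry we may
assume that it is the right side for all $j\in J$. Define integers $k=k(j)$ and
$n=n(j)$ by
$$2^k\le\xi^j_2<2^{k+1},\qquad 2^n\le\max I_j<2^{n+1}.$$
Then $[0,2^n]\subset I_j\subset(-2^{n+1},2^{n+1})$. Put
\begin{gather*}
v_i=\gamma(y_1+2^i)-\gamma(y_1+2^{i-1}),\\
Q_n(\zeta)=\sum_{i\le n}(\zeta\cdot v_i)^2,\qquad
q_{k,n}(\zeta)=Q_n(\zeta)+4^{-k}\zeta_2^2 .
\end{gather*}
We claim that, for $k=k(j)$ and $n=n(j)$,
\begin{equation}\label{eq:comp}
R^{-1}\|\zeta\|_j\lesssim q_{k,n}(\zeta)^{1/2}\lesssim R\,\|\zeta\|_j .
\end{equation}
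The function $s\mapsto\zeta\cdot\gamma(y_1+s)$ is convex or concave, so its
total variation on $[0,2^n]$ is at most twice its oscillation. By
Lemma~\ref{le:caps}(ii), this gives $Q_n(\zeta)^{1/2}\le80R\|\zeta\|_j$. By
Lemma~\ref{le:caps}(i), $2^{-k}|\zeta_2|\le2\|\zeta\|_j$. This proves the second
inequality in \eqref{eq:comp}.

For the first one, let $y',y''\in\Omega$ satisfy $d_j\le1$, and write
$y'-y''=\lambda v_n+(0,t)$. Both $y_1'-y_1$ and $y_1''-y_1$ lie in $I_j$, and
the first coordinate of $v_n$ is $2^{n-1}$, so $|\lambda|\le8$. Since
$|\xi^j\cdot(y'-y'')|\le1$ and $|\xi^j\cdot v_n|\le20R$, we get
$2^k|t|\le161R$. Therefore
$\|\zeta\|_j\le8|\zeta\cdot v_n|+161R\,2^{-k}|\zeta_2|$, and \eqref{eq:comp} is
proved.

By \eqref{eq:comp} and $\|\xi^j\|_j\le1$, all the points $\xi^j$ with a given
pair $(k,n)$ lie in an ellipse $\{q_{k,n}^{1/2}\lesssim R\}$. They are
separated by $c/R$ in the norm $q_{k,n}^{1/2}$, because the balls
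\eqref{eq:small} are disjoint. Consequently,
\begin{equation}\label{eq:count}
\#\{j\in J:k(j)=k,\ n(j)=n\}\lesssim R^4 .
\end{equation}

\emph{Step 2: two kinds of blocks.} We call $j$ \emph{regular} if
$r_j(2^{n(j)})\ge4R$, and \emph{terminal} otherwise.

Let $j$ be regular and $n=n(j)$. By convexity,
$r_j(2^{n-1})\le\frac12(R+r_j(2^n))\le\frac58r_j(2^n)$. For $\xi\in B_j$,
Lemma~\ref{le:caps}(ii) gives
\begin{equation}\label{eq:reg}
-\xi\cdot v_n\ge\tfrac78r_j(2^n)-\tfrac98r_j(2^{n-1})
\ge\tfrac{11}{64}r_j(2^n)\ge\tfrac R2 .
\end{equation}

Terminal indices are scarce. To see this, put
$$
\delta_n=\beta(y_1+2^{n+1})-3\beta(y_1+2^n)+2\beta(y_1+2^{n-1}),
$$
which is nonnegative by convexity. This combination vanishes on affine
functions, so for all $j$ and $n$
\begin{equation}\label{eq:delta}
\xi^j_2\,\delta_n=\big(r_j(2^{n+1})-r_j(2^n)\big)
-2\big(r_j(2^n)-r_j(2^{n-1})\big).
\end{equation}
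If $j$ is terminal, this yields $\xi_2^j\delta_{n(j)}\ge20R-12R=8R$. Fix $k$.
Among the terminal indices with $k(j)=k$, choose $j_*$ with $n_*=n(j_*)$
maximal. On $[0,2^{n_*}]$ the convex function $r_{j_*}$ takes values in
$[1,4R]$, so its variation there is at most $8R$. By \eqref{eq:delta},
$$\sum_{n<n_*}\xi_2^{j_*}\delta_n\le24R .$$
Each value $n(j)<n_*$, with $j$ terminal and $k(j)=k$, contributes at least
$4R$ to this sum. So $n(j)$ takes at most seven values, and \eqref{eq:count}
gives
\begin{equation}\label{eq:count2}
\#\{j\in J:j\text{ is terminal},\ k(j)=k\}\lesssim R^4 .
\end{equation}

\emph{Step 3: factorization of $m_j$.} Consider the symbols
$$
\Delta_k(\xi)=e^{-4^{-k-1}\xi_2^2}-e^{-4^{-k}\xi_2^2},\qquad
W_n(\xi)=e^{-Q_{n-1}(\xi)/R^2}-e^{-Q_n(\xi)/R^2}.
$$
Put $\omega_j=\Delta_{k(j)}W_{n(j)}$ if $j$ is regular, and
$\omega_j=\Delta_{k(j)}$ if $j$ is terminal. Lemma~\ref{le:gauss} applies to
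the forms $4^{-k}\xi_2^2$ and to the forms $Q_n/R^2$, with constants
independent of $y$ and $R$. Using Khintchine's inequality for two independent
sequences of signs, we obtain
$$
\Big\|\Big(\sum_k|\Delta_k(D)u|^2\Big)^{1/2}\Big\|_p+
\Big\|\Big(\sum_{k,n}|\Delta_k(D)W_n(D)u|^2\Big)^{1/2}\Big\|_p\lesssim\|u\|_p .
$$
In view of \eqref{eq:count} and \eqref{eq:count2}, the functions
$u_j=\omega_j(D)u$ satisfy
\begin{equation}\label{eq:uj}
\Big\|\Big(\sum_{j\in J}|u_j|^2\Big)^{1/2}\Big\|_p\lesssim R^2\|u\|_p .
\end{equation}

Let $k=k(j)$, $n=n(j)$ and $\xi\in B_j$. Lemma~\ref{le:caps}(i) gives
$\frac78\le2^{-k}\xi_2\le\frac94$ and $\|\xi\|_j\le\frac98$, so
$Q_n(\xi)\lesssim R^2$ by \eqref{eq:comp}. Since
$$W_n(\xi)=e^{-Q_{n-1}(\xi)/R^2}\big(1-e^{-(\xi\cdot v_n)^2/R^2}\big),$$
it follows from \eqref{eq:reg} that $\omega_j\asymp1$ on $B_j$. The forms
$4^{-k}\zeta_2^2$, $Q_{n-1}(\zeta)/R^2$ and $Q_n(\zeta)/R^2$ are
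$\lesssim\|\zeta\|_j^2$. Hence the derivatives of $\omega_j$ of order at most
three, along vectors with $\|\zeta\|_j\le1$, are bounded on $B_j$ by an absolute
constant. Therefore $\widetilde m_j=m_j/\omega_j$ is adapted to $B_j$ with an
absolute constant, and $m_j(D)u=\widetilde m_j(D)u_j$.

\emph{Step 4: removal of $\widetilde m_j$.} Use linear coordinates in which
$q_{k,n}(\zeta)=|\zeta|^2$. By \eqref{eq:comp}, $\widetilde m_j$ is supported
in a disc of radius $\lesssim R$, and its derivatives up to order three are
$\lesssim R^3$. Its inverse Fourier transform is thus bounded by a constant
times
$$
R^5(1+|x|)^{-3}\lesssim R^5\sum_{i\ge0}2^{-i}\,4^{-i}e^{-|x|^2/4^{i+1}} .
$$
In the original coordinates this means that
$$
|\widetilde m_j(D)u_j|\lesssim R^5\sum_{i\ge0}2^{-i}\,
e^{-4^iQ_{n(j)}(D)}\,e^{-4^{i-k(j)}D_2^2}\,|u_j| .
$$
For fixed $i$, each of the two Gaussian factors runs through a family covered by
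Lemma~\ref{le:gauss}. We apply Lemma~\ref{le:vector} twice, sum over $i$, and
use \eqref{eq:uj}. The proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th:max}}

Write $A=A(\mu)$ and $V_j=\mu(C(\xi^j,1))$. Then
\begin{equation}\label{eq:growth}
\mu(C(\xi^j,2^m))\le A^mV_j,\quad m\ge0 .
\end{equation}
For $\xi\in B_j$ and $y\in\Omega$, Lemma~\ref{le:caps}(ii) gives
$$1-\tfrac98\rho_j(y)\le\xi\cdot(y-y^j)\le1-\tfrac78\rho_j(y).$$
By the same lemma, differentiating $e^{\xi\cdot(y-y^j)}$ along a vector with
$\|\zeta\|_j\le1$ produces a factor of size at most $\rho_j(y)$. These facts
and \eqref{eq:growth} show that the normalized moment
$$L_j(\xi)=\int e^{2\xi\cdot(y-y^j)}\,d\mu(y)$$
satisfies $L_j\asymp V_j$ on $B_j$, and that its derivatives of order at most
three along such vectors are $\lesssim V_j$. Hence, for each $y\in\Omega$, the
function
$$
a_j(y,\xi)=\psi_j(\xi)\,e^{\xi\cdot(y-y^j)}\Big(\frac{V_j}{L_j(\xi)}\Big)^{1/2}
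$$
is adapted to $B_j$ with constant $Ce^{-\rho_j(y)/2}$. The kernel of
$\psi_j(\xi)^2\,\Pi_\xi$ is $V_j^{-1}a_j(y,\xi)a_j(y',\xi)$.

For a finite set $J$, let $S_J$ be the operator with symbol
$\sum_{j\in J}\psi_j(\xi)^2\,\Pi_\xi$. As $J$ increases, $S_J$ converges
strongly on $L^2_\mu$ to the part of $S_\mu$ with frequencies in $\Sigma$. So it
is enough to bound $S_J$ independently of $J$.

Let $f\in L^2_\mu\cap L^p_\mu$ and $g\in L^2_\mu\cap L^{p'}_\mu$. For $m\ge0$
put
$$
f_j^m(y,\cdot)=\chi_{\{2^m\le\rho_j<2^{m+1}\}}(y)\;a_j(y,D)f(y,\cdot),
$$
and define $g_j^m$ in the same way. We apply Proposition~\ref{pr:LP} for each
$y$, with $R=2^{m+1}$, and integrate the $p$-th power of the result against
$\mu$. This gives
\begin{equation}\label{eq:sq}
\Big\|\Big(\sum_{j\in J}|f_j^m|^2\Big)^{1/2}\Big\|_{L^p_\mu}\lesssim
\eta_m\|f\|_{L^p_\mu},\qquad \eta_m=2^{7m}e^{-2^{m-1}},
\end{equation}
and the analogous estimate for $g$ in $L^{p'}_\mu$. By Plancherel's theorem,
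$$
|\langle S_Jf,g\rangle|\le\sum_{m,l\ge0}\sum_{j\in J}\frac1{V_j}\int_{\R^2}
\Big(\int|f_j^m(y,x)|\,d\mu(y)\Big)\Big(\int|g_j^l(y,x)|\,d\mu(y)\Big)\,dx .
$$

Fix $m$ and $l$. As functions of $y$, both $f_j^m$ and $g_j^l$ vanish outside
the cap $C_j=C(\xi^j,2^{m+l+1})$. Let
$T_ju=\chi_{C_j}\,\mu(C_j)^{-1}\int_{C_j}u\,d\mu$. By \eqref{eq:growth}, the
term with indices $m,l$ in the last sum is at most
$$
A^{m+l+1}\iint\sum_{j\in J}\big(T_j|f_j^m|\big)\,|g_j^l|\,d\mu\,dx .
$$
Since $T_j|u|\le M_\mu u$, Lemma~\ref{le:vector} applies in the variable $y$ for
each $x$. Together with the Cauchy--Schwarz and H\"older inequalities and
\eqref{eq:sq}, it yields
$$
|\langle S_Jf,g\rangle|\lesssim\sum_{m,l\ge0}A^{m+l+1}\eta_m\eta_l\,
\|f\|_{L^p_\mu}\|g\|_{L^{p'}_\mu}\lesssim\|f\|_{L^p_\mu}\|g\|_{L^{p'}_\mu}.
$$
\hfill$\Box$

\section{Proof of Theorem~\ref{th:main}}

The implication (ii)$\Rightarrow$(i) is trivial.

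\subsection{Proof of Theorem~\ref{th:main}. $\mathbf{(iii)\Rightarrow(ii)}$}

The curve $\partial G$ is homeomorphic to a line or to a circle. Each cap is an
open arc of it, or the whole curve. Any finite family of such sets has a
subfamily with the same union that covers no point more than twice. Hence
$M_\mu$ is of weak type $(1,1)$ with constant $2$, whatever the measure $\mu$.
By interpolation it is bounded on $L^q(\mu)$, $1<q<\infty$, with a bound
depending only on $q$. Theorem~\ref{th:max} now gives (ii) and the estimate of
the norm. \hfill$\Box$

\subsection{Proof of Theorem~\ref{th:main}. $\mathbf{(i)\Rightarrow(iii)}$}

We need two lemmas. The first is de Leeuw's restriction theorem \cite{dL} in our
setting.

\begin{lemma}\label{le:transfer}
Let $\mu$ be admissible, and let $S_\mu$ be bounded on $L^p_\mu$ with norm $N$.
Let $E$ be a finite subset of a translate of $\Z^2$, disjoint from
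$\partial\Gamma$. For $u_\xi,w_\xi\in C_c(\R^2)$ put
$$
f=\sum_{\xi\in E}u_\xi(y)e^{i\xi\cdot x},\qquad
g=\sum_{\xi\in E}w_\xi(y)e^{i\xi\cdot x}.
$$
Then
$$
\Big|\sum_{\xi\in E\cap\Gamma}\langle\Pi_\xi u_\xi,w_\xi\rangle_{L^2(\mu)}\Big|
\le N\|f\|_p\|g\|_{p'},
$$
where the norms refer to $d\mu(y)\,dx/(4\pi^2)$ on $\R^2\times[0,2\pi]^2$.
\end{lemma}

\begin{proof}
Let $f_\e=fe^{-\pi\e|x|^2/p}$ and $g_\e=ge^{-\pi\e|x|^2/p'}$. Since $|f|$ and
$|g|$ are periodic in $x$, we have $\e\|f_\e\|^p_{L^p_\mu}\to\|f\|_p^p$ and
$\e\|g_\e\|^{p'}_{L^{p'}_\mu}\to\|g\|^{p'}_{p'}$ as $\e\to0$. For
$u,w\in C_c(\R^2)$, the function
$\chi_\Gamma(\xi)\langle\Pi_\xi u,w\rangle$ is bounded, and it is continuous off
$\partial\Gamma$. By Plancherel's theorem,
$\e\langle S_\mu f_\e,g_\e\rangle$ therefore tends to the sum in the statement.
\end{proof}

The hypothesis of the second lemma is the moment condition of Dostani\'c
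\cite{Do}. That it forces doubling is known for radial weights on the disc
\cite{LW}. We include a proof of the version we need.

\begin{lemma}\label{le:doubling}
Let $p>2$. Let $\nu$ be a positive measure on $[0,\infty)$ such that
$0\in\supp\nu$ and $\Lambda(t)=\int e^{-tu}\,d\nu(u)$ is finite for $t>0$.
Suppose that
\begin{equation}\label{eq:moment}
\Lambda(pt)^{1/p}\Lambda(p't)^{1/p'}\le N\Lambda(2t)
\end{equation}
for all $t>0$. Then $\nu([0,2u))\le C(p,N)\,\nu([0,u))$ for all $u>0$. If
\eqref{eq:moment} is assumed only for $t\in\N$, the conclusion holds for all
small $u$.
\end{lemma}

\begin{proof}
The function $\phi=\log\Lambda$ is convex. The quantity $w(t)=-\phi'(t)$ is the
mean of the probability measure $e^{-tu}\,d\nu(u)/\Lambda(t)$. It decreases to
$0$ as $t\to\infty$, because $0\in\supp\nu$. Condition \eqref{eq:moment} reads
$$
\int_{p't}^{pt}\min\Big\{\frac{x-p't}{p'},\frac{pt-x}{p}\Big\}\phi''(x)\,dx
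\le\log N .
$$
Fix $\lambda>1$ with $p'<2/\lambda$ and $2\lambda<p$. It follows that
$w(2t/\lambda)-w(2\lambda t)\le C/t$, and hence
$$w(2t)-w(2\lambda t)\le C/t .$$
In the integer case we obtain the last inequality for all large real $t$, by
using the previous one at $\lceil t\rceil\le\lambda t$. Summing over
$t,\lambda t,\lambda^2t,\dots$ gives $w(t)\le K/t$, where $K=K(p,N)\ge1$. This
holds for all $t>0$, respectively for all large $t$.

In that range we get $\Lambda(t)\le\kappa^K\Lambda(\kappa t)$ for $\kappa\ge1$,
by integration. We also get $\Lambda(t)\le2\nu([0,2K/t])$, by Chebyshev's
inequality. Therefore
$$
\nu([0,2u))\le e\,\Lambda\Big(\frac1{2u}\Big)\le e(8K)^K
\Lambda\Big(\frac{4K}u\Big)\le2e(8K)^K\,\nu([0,u/2]). \qedhere
$$
\end{proof}

The implication (i)$\Rightarrow$(iii) holds without any convexity assumption.

\begin{proposition}\label{pr:nec}
If $\mu$ is admissible and $S_\mu$ is bounded on $L^p_\mu$ for some
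$p\in(1,\infty)\setminus\{2\}$, then $A(\mu)<\infty$.
\end{proposition}

\begin{proof}
We may assume that $p>2$. Let $N$ be the norm of $S_\mu$ on $L^p_\mu$.
Lemma~\ref{le:transfer} with $E=\{\xi\}$ gives
$$
\frac{L(p\xi)^{1/p}L(p'\xi)^{1/p'}}{L(2\xi)}=\|\Pi_\xi\|_{L^p(\mu)\to L^p(\mu)}
\le N,\quad\xi\in\Gamma .
$$
Fix $\xi\in\Gamma$, and let $\nu$ be the image of $\mu$ under $d_\xi$. Then
$0\in\supp\nu$ and $L(t\xi)=e^{th(\xi)}\Lambda(t)$, so \eqref{eq:moment} holds
for all $t>0$. Lemma~\ref{le:doubling} yields
$\mu(C(\xi,2))\le C(p,N)\,\mu(C(\xi,1))$.
\end{proof}

\subsection{Proof of Corollary~\ref{co:tube}}

For $\xi\in\Gamma$, the function $s\mapsto d_\xi(s,b(s))$ in (a) is convex and
has minimum $0$. The interval on which it is less than $2$ is thus at most twice
as long as the interval on which it is less than $1$. So $A(\mu_b)\le2$.

In (b), let $\mu$ be arc length and $K_t=\{y\in\overline G:d_\xi(y)\le t\}$.
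The set $K_2$ is contained in the dilate of $K_1$ by a factor $2$ about a zero
of $d_\xi$. Perimeter is monotone on convex sets, so $\mu(C(\xi,2))$ is at most
twice the perimeter of $K_1$. The boundary of $K_1$ consists of $C(\xi,1)$ and
possibly a chord, which is not longer than $C(\xi,1)$. So $A(\mu)\le4$.

In both cases $\mu(C(\xi,t))$ grows at most polynomially in $t$, and hence the
measure is admissible. Theorem~\ref{th:main} applies. \hfill$\Box$

\section{Reinhardt domains and polynomial models}\label{sec:app}

\subsection{Proof of Theorem~\ref{th:rein}}

The set $G=\{y\in\R^2:(e^{y_1},e^{y_2})\in D\}$ is convex. It lies in the
negative quadrant, and it is stable under translations by that quadrant.
Using $s=y_1-y_2$ as a parameter, we can write
$$
G=\{y:y_2<-F(y_1-y_2)\},\qquad\partial G=\{(s-F(s),-F(s)):s\in\R\}.
$$
Here $F$ is convex, $0\le F'\le1$ and $F(-\infty)=0$. Interchanging $z_1$ and
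$z_2$ changes $s$ into $-s$. Apart from two circles, $\partial D$ consists of
the points $(e^{y_1+ix_1},e^{y_2+ix_2})$ with $y\in\partial G$. So
$d\sigma=d\mu(y)\,dx$ for a finite measure $\mu$ on $\partial G$, which we also
regard as a measure in $s$. We claim that
\begin{equation}\label{eq:mu}
d\mu\asymp e^{-2|s|}\,ds .
\end{equation}
By symmetry, let $s\le0$. There $|z_1|\asymp e^s$ and $|z_2|\asymp1$, so the
formula for surface measure gives
$$d\mu\asymp e^s\big(e^s(1-F'(s))+F'(s)\big)\,ds .$$
Since $\partial D$ is Lipschitz, $D$ contains a truncated open cone with vertex
$(0,1)$. So there is $c>0$ such that, for all small $\e$, some $z\in D$ has
$|z_1|\ge c\e$ and $|z_2|\ge1-\e$. This gives $F(\log(c\e))\le2\e$, that is,
$F(s)\lesssim e^s$. By convexity, $F'(s)\le F(s+1)\lesssim e^s$, and
\eqref{eq:mu} follows.

The cone $\Gamma$ is the open positive quadrant, and $\mu$ is admissible. The
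formula \eqref{eq:S} for $\Pi_\xi$ makes sense on $\overline\Gamma$. The
monomials are orthogonal in $L^2(\sigma)$, so
\begin{equation}\label{eq:SD}
S_D\Big(\sum_{\alpha\in\Z^2}u_\alpha(y)e^{i\alpha\cdot x}\Big)
=\sum_{\alpha_1,\alpha_2\ge0}\Pi_\alpha u_\alpha(y)\,e^{i\alpha\cdot x}.
\end{equation}
Let $\nu$ be the image of $\mu$ under $F=\log(1/|z_2|)$. Since $\nu$ is finite
and $\log(1/r)\asymp1-r$ near $r=1$, condition (iii) for $j=2$ is equivalent to
\begin{equation}\label{eq:nu}
\nu([0,2u))\lesssim\nu([0,u)),\quad u>0 .
\end{equation}

It is clear that (ii)$\Rightarrow$(i).

(i)$\Rightarrow$(iii). We may take $p>2$. By \eqref{eq:SD}, the operators
$\Pi_{(0,n)}$, $n\in\N$, are uniformly bounded on $L^p(\mu)$. This is
\eqref{eq:moment} for $t\in\N$. Lemma~\ref{le:doubling} gives \eqref{eq:nu} for
small $u$, and hence for all $u$. The case $j=1$ is symmetric.

(iii)$\Rightarrow$(ii). First, there is $\kappa>0$ such that
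\begin{equation}\label{eq:F}
F(s+\kappa)\ge2F(s)\quad\text{whenever }s+\kappa\le0 .
\end{equation}
Indeed, suppose that $F(s+\kappa)<2F(s)$. Then $F(s)>0$ and
$\{F<F(s)\}=(-\infty,s)$, while $\{F<2F(s)\}\supset(-\infty,s+\kappa]$. By
\eqref{eq:mu} and \eqref{eq:nu}, $e^{2(s+\kappa)}\lesssim e^{2s}$. This is
impossible if $\kappa$ is large.

Next we show that $A(\mu)<\infty$. For $\xi\in\Gamma$, put
$\tau=\xi_1+\xi_2$. On $\partial G$ the function $d_\xi$ becomes
$$d(s)=\tau F(s)-\xi_1s+h(\xi),$$
which is convex with minimum $0$. The intervals $I=\{d<1\}$ and $I'=\{d<2\}$
satisfy $|I'|\le2|I|$. By \eqref{eq:mu},
$$\mu(I)\asymp e^{-2\dist(0,I)}\min\{1,|I|\},$$
and the same holds for $I'$. So it suffices to show that
$\dist(0,I)\le\dist(0,I')+K$ for a fixed $K$.

Choose $k\in\N$ with $2^k\ge3+k\kappa$, and let $K=1+k\kappa$. By symmetry we
only need to consider the case where the right endpoint $r$ of $I$ satisfies
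$r<-K$. The function $d$ has a zero $s_0<r$, and therefore
$$1=d(r)-d(s_0)\le\tau F(r)\le\tau F(r+1).$$
Moreover, $d(r+1)\ge d(r)$ implies $\xi_1\le\tau F(r+1)$. Using \eqref{eq:F} $k$
times, we obtain
\begin{align*}
d(r+K)-d(r)&=\tau\big(F(r+K)-F(r)\big)-\xi_1K\\
&\ge\tau F(r+1)(2^k-1-K)\ge1 .
\end{align*}
Thus $I'\subset(-\infty,r+K)$, as required.

By Theorem~\ref{th:main}, $S_\mu$ is bounded on $L^p_\mu$. Let $E_0\subset\Z^2$
be finite and $0<\e<1$. The set $E=E_0+(\e,\e)$ misses $\partial\Gamma$, and
$\alpha+(\e,\e)\in\Gamma$ exactly when $\alpha_1,\alpha_2\ge0$. For such
$\alpha$, dominated convergence gives
$\langle\Pi_{\alpha+(\e,\e)}u,w\rangle\to\langle\Pi_\alpha u,w\rangle$ as
$\e\to0$. We apply Lemma~\ref{le:transfer} to $E$, let $\e\to0$, and use
\eqref{eq:SD}. The result is
$$
|\langle S_Df,g\rangle|\le\|S_\mu\|_{L^p_\mu\to L^p_\mu}\,
\|f\|_{L^p(\sigma)}\|g\|_{L^{p'}(\sigma)}
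$$
for all trigonometric polynomials $f,g$ in $x$ with coefficients in $C_c$. These
functions are dense, so (ii) holds. \hfill$\Box$

\subsection{Proof of Corollary~\ref{co:rein}}

For a domain as in Theorem~\ref{th:rein}, put
$$\varrho(t)=\sup\{|z_1|:z\in D,\ |z_2|>1-t\},\quad 0<t<1.$$
By \eqref{eq:mu}, $\widehat\sigma_2(1-t)\asymp\varrho(t)^2$. So (iii) for $j=2$
says that $\varrho(2t)\lesssim\varrho(t)$. A bounded convex Reinhardt domain is
complete and pseudoconvex, and it has Lipschitz boundary. Its function
$\varrho$ is positive and concave, so $\varrho(2t)\le2\varrho(t)$. The same
holds with the coordinates interchanged, and the first assertion follows.

For the second one, take a smooth convex function $\theta$ such that
$\theta(u)=0$ for $u\le0$ and $\theta(u)=u-\frac12$ for $u\ge1$. Put
$$
\Phi(u)=\sum_{k\ge1}e^{-k^3}\theta(u+k^2),\qquad
D=\{z:|z_2|^2+\Phi(\log|z_1|)<1\}.
$$
The function $\theta(\log|z_1|+k^2)$ vanishes for $|z_1|\le e^{-k^2}$, and its
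derivatives of order $m\ge1$ are $O(e^{mk^2})$. So $\Phi(\log|z_1|)$ is smooth
and subharmonic on $\C$. Also $\Phi'>0$. Hence $D$ is a bounded complete
pseudoconvex Reinhardt domain with $C^\infty$ boundary.

At $u_k=-k^2+k$ and $u_k'=-(k-1)^2$ the terms of index less than $k$ vanish, and
those of index greater than $k$ add up to $o(e^{-k^3})$. Therefore
$\Phi(u_k')/\Phi(u_k)\to2$, whereas $u_k'-u_k\to\infty$. Up to the normalizing
dilation of $z_1$, we have $\Phi(\log\varrho(t))=1-(1-t)^2\asymp t$. So
$\varrho$ is not doubling, and $S_D$ is bounded only for $p=2$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{th:poly}}

The measure $\mu_b$ is admissible, and $\Gamma=\{\xi_2<0\}$. For $a\in\R$ put
$b^*(a)=\max_s(as-b(s))$ and $P_a(s)=b(s)-as+b^*(a)$. In terms of $s$, the caps
of $\mu_b$ are the sets
$$E(a,t)=\{s:P_a(s)<t\},\quad a\in\R,\ t>0 .$$
This family does not change when an affine function is subtracted from $b$.

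We begin with an expansion. Suppose that $b\ge0$ has real zeros
$s_1<\dots<s_N$, with multiplicities $k_1,\dots,k_N$, and let $k=\max k_i$. For
$a>0$, any point where $as-b(s)$ is maximal lies in $[s_N,\infty)$, and it tends
to $s_N$ as $a\to0$. Hence
\begin{equation}\label{eq:Pa}
P_a(s)=b(s)+a(s_N-s)+\omega(a),\qquad 0\le\omega(a)=o(a),\quad a\to0^+ .
\end{equation}
This also holds for $a=0$, with $\omega(0)=0$.

It is clear that (ii)$\Rightarrow$(i).

(i)$\Rightarrow$(iii). Suppose that (iii) fails. After subtracting $\ell$ and
reflecting if necessary, we are in the situation of \eqref{eq:Pa} with $k_N<k$.
Put $c=(s_N-s_{N-1})/2$ and $c'=s_N-s_1+2$, and let $a>0$ be small. If
$s\in E(a,ca)$, then $s>s_N-c$ and $b(s)\lesssim a$. So
$|E(a,ca)|\lesssim a^{1/k_N}$. On the other hand, $E(a,c'a)$ contains an
interval of length $\gtrsim a^{1/k}$ around a zero of multiplicity $k$. The
ratio $|E(a,c'a)|/|E(a,ca)|$ is thus unbounded, and $A(\mu_b)=\infty$. By
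Proposition~\ref{pr:nec}, (i) fails.

(iii)$\Rightarrow$(ii). Consider the supporting lines that touch the graph of
$b$ more than once. The open intervals between their extreme points of contact
are disjoint, and each contains a zero of $b''$. So there are finitely many such
lines, and the set $Z$ of all their points of contact is finite. The greatest
convex minorant $\widetilde b$ of $b$ agrees with $b$ outside these intervals.
In particular $c_0=\sup(b-\widetilde b)$ is finite.

We claim that there is $K$ such that, for all $a$ and $t$, at least one of the
following holds with $r=|E(a,t)|$:
\begin{enumerate}
\item[(A)] $E(a,2t)$ is contained in an interval of length $Kr$;
\item[(B)] $E(a,2t)\subset Z+[-Kr,Kr]$.
\end{enumerate}
The claim implies $A(\mu_b)<\infty$. If $M$ denotes the uncentred
Hardy--Littlewood maximal operator, it also implies
$$M_{\mu_b}u(s)\lesssim Mu(s)+\sum_{z,z'\in Z}Mu(s-z+z').$$
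So (ii) will follow from Theorem~\ref{th:max}.

To prove the claim, note first that (A) holds with $K=2$ if $E(a,2t)$ lies in an
interval on which $b$ is convex. We distinguish three cases.

\emph{Case 1: $t\ge2c_0$.} The function
$\widetilde P_a(s)=\widetilde b(s)-as+b^*(a)$ is convex, has minimum $0$, and
satisfies $P_a-c_0\le\widetilde P_a\le P_a$. So $E(a,2t)$ lies in the interval
$\{\widetilde P_a<2t\}$, whose length is at most
$4|\{\widetilde P_a<t/2\}|\le4r$.

\emph{Case 2: $t<2c_0$ and $|a|$ is large.} Let $b$ be convex on
$[s_0,\infty)$. For $s\le s_0$ and $a>0$ we have
$P_a(s)\ge\min b-b(s_0+1)+a$. So $E(a,2t)\subset[s_0,\infty)$ for large $a$, and
(A) holds. Large negative $a$ are treated in the same way.

\emph{Case 3: $a$ and $t$ are bounded.} It suffices to show that every
convergent sequence of pairs $(a,t)\to(a_0,t_0)$ has a subsequence along which
(A) or (B) holds with a fixed $K$. If $t_0>0$, the sets $E(a,2t)$ are uniformly
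bounded and $r$ is bounded below, so (A) holds.

Let $t_0=0$. After subtracting an affine function, passing to a subsequence and
reflecting, we may assume that $a_0=0$, $\min b=0$ and $a\ge0$. Then
\eqref{eq:Pa} applies, and $k_N=k$ by (iii). The $k_i$ are even, so the points
$s_i$ have disjoint compact neighbourhoods $N_i$, which are intervals on which
$b$ is convex. Eventually $E(a,2t)\subset\bigcup_iN_i$. If
$E(a,2t)\subset N_N$, then (A) holds. Otherwise $N\ge2$, and $E(a,2t)$ contains
a point $s$ with $s_N-s\gtrsim1$. Then \eqref{eq:Pa} gives $a\lesssim t$. Using
\eqref{eq:Pa} again, we find that $b\lesssim t$ on $E(a,2t)$. So this set lies
within distance $O(t^{1/k})$ of $\{s_1,\dots,s_N\}\subset Z$. Finally,
$\omega(a)=o(t)$ and $k_N=k$, so $E(a,t)$ contains $[s_N,s_N+ct^{1/k}]$ for a
fixed $c>0$. Thus $r\gtrsim t^{1/k}$, and (B) holds. \hfill$\Box$

\end{document}
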